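\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}

\begin{document}
\begin{frontmatter}

\title{Inverse translation for flavour symmetry models:
exact constraints from neutrino oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flavour symmetry models are usually tested by translating model parameters
into oscillation parameters and minimising a $\chi^2$ numerically, as in
\textbf{FaSE-GLoBES}. We solve the inverse problem for every Majorana mass
matrix that is linear in its couplings. At a given mixing matrix, the allowed
values of $\Delta m^2_{31}/\Delta m^2_{21}$ form an interval, whose ends are
generalised eigenvalues of matrices no larger than $6\times6$. The couplings
then drop out of the fit exactly. For littlest seesaw models with general
alignments, we obtain three sum rules that are necessary and sufficient, the
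model parameters in closed form, and a quartic equation containing all
degenerate solutions. As an application, we prove that the tri-direct littlest
seesaw with normal ordering obeys
$\sin^2\theta_{12}+\frac43\sin^2\theta_{13}>0.36$ whenever
$\sin^2\theta_{13}\le0.025$ and $\Delta m^2_{21}/\Delta m^2_{31}\le0.0324$.
With the published JUNO and Daya Bay errors treated as Gaussian and
uncorrelated, its whole parameter space is excluded at $4.2\sigma$. This needs
neither a scan nor Wilks' theorem.
\end{abstract}

\end{frontmatter}

\noindent{\bf METHOD SUMMARY}

\begin{small}
\noindent
{\em Nature of problem:} To find all oscillation parameters that a flavour
model can reproduce, and to bound its global $\chi^2$ minimum from below.\\
{\em Solution method:} The couplings are eliminated by linear algebra and a
convexity property of pairs of quadratic forms.\\
{\em Restrictions:} The couplings must enter linearly and be free. Moduli and
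alignment parameters remain as outer variables. The work is analytic: no code
or simulation is involved, and all numbers follow by direct substitution.
\end{small}

\section{Introduction}\label{sec:intro}

Three-neutrino oscillations depend on six parameters,
$\vec\theta_{OSC}=(\theta_{12},\theta_{13},\theta_{23},\delta,
\Delta m^2_{21},\Delta m^2_{31})$, and four of them are now well measured at
reactors. For the normal ordering (NO), JUNO~\cite{JUNO} and Daya
Bay~\cite{DayaBay} report
\begin{equation}\label{eq:data}
\begin{aligned}
\sin^2\theta_{12}&=0.3036\pm0.0064,&
\Delta m^2_{21}&=(7.388\pm0.078)\times10^{-5}~\text{eV}^2,\\
\sin^22\theta_{13}&=0.0851\pm0.0024,&
\Delta m^2_{31}&=2.509^{+0.027}_{-0.025}\times10^{-3}~\text{eV}^2 .
\end{aligned}
\end{equation}
The inverted ordering (IO) is still allowed, and $\theta_{23}$ and $\delta$
await the next long baseline experiments.

Flavour symmetries predict correlations among these parameters. The most
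predictive constructions include the littlest
seesaw~\cite{King}, its tri-direct variants~\cite{DKL,DKL2,NewLS} and its
modular variants~\cite{Shang,Hao}. Tang and Wang~\cite{FaSE} provided
\textbf{FaSE}, which connects such models to the simulator
\textbf{GLoBES}~\cite{GLoBES}. It takes up to six model parameters
$\vec\theta_{Model}$, translates them to $\vec\theta_{OSC}$, and leaves the
minimisation to a numerical routine. Recent model studies~\cite{Shang,Hao} and
scanning tools~\cite{Belfkir} also work in this forward direction.

The forward approach has two weak points when a model is to be excluded. A
numerical search gives an \emph{upper} bound on $\chi^2_{min}$, while an
exclusion needs a \emph{lower} bound, and separate local minima do
occur~\cite{DLTW}. In addition, the significance is usually read from Wilks'
theorem, which can fail in oscillation fits~\cite{Hardin}.

Exact relations among observables avoid the search, and several are known. A
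fixed column of the mixing matrix gives two mixing sum
rules~\cite{King,DKL}, whose tests are studied in Ref.~\cite{Dutta}. Linear
relations among the complex masses have long been used for texture
zeros~\cite{Xing} and mass sum rules~\cite{Barry}, also with coefficients that
depend on the mixing~\cite{Gehrlein}. For the littlest seesaw, further
relations were found at special values of its phase~\cite{Ballett,NewLS}, and
Ref.~\cite{Costa} fixes the inputs numerically from $\theta_{13}$ and the mass
ratio. We are not aware of an earlier elimination of the couplings that is
necessary and sufficient for general linear models. Table~\ref{tab:compare}
compares this work with the closest results.

\begin{table}[h!]
\caption{\label{tab:compare}Closest earlier treatments and the present results.}
\centering\small
\begin{tabular}{p{2.9cm}|p{4.7cm}|p{4.7cm}}
model & earlier work & this work\\\hline\hline
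linear in couplings & numerical fit~\cite{FaSE}; special mass sum
rules~\cite{Barry,Gehrlein} & exact allowed set (Theorem~\ref{th:cone})\\\hline
two alignments & mixing sum rules and scans~\cite{DKL2,Shang,Hao} & complete
sum rules and explicit inverse (Theorem~\ref{th:two})\\\hline
tri-direct littlest seesaw & range of $\theta_{12}$ from a
scan~\cite{DKL,DLTW} & proved bound (Theorem~\ref{th:tdls}) and exclusion
\end{tabular}
\end{table}

\section{Overview of the inverse translation}\label{sec:overview}

We call a model \emph{linear} if its light neutrino mass matrix is
\begin{equation}\label{eq:linear}
m_\nu=\sum_{k=1}^{N_{para}}c_kA_k ,
\end{equation}
with given complex symmetric matrices $A_k$ and free real couplings $c_k$. A
complex coupling counts as two real ones, so models with and without CP
symmetry are both included. There is no limit on $N_{para}$. Any other
parameters in $A_k$ are held fixed for the moment. If the charged leptons are
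diagonalised by $U_l\neq1$, we replace $A_k$ with $U_l^TA_kU_l$.

Let $U$ be the mixing matrix in the standard parametrisation, with
$s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. The model
\emph{reproduces} $\vec\theta_{OSC}$ if, for some couplings and some diagonal
phase matrix $P$,
\begin{equation}\label{eq:diag}
V^Tm_\nu V=\mathrm{diag}(z_1,z_2,z_3),\qquad V=PU,\qquad
|z_i|^2-|z_1|^2=\Delta m^2_{i1}.
\end{equation}
The Majorana phases and the overall phase of $P$ are absorbed in the complex
masses $z_i$. We write $v_i$ for the columns of $V$ and take the masses to be
non-degenerate, with $\Delta m^2_{21}>0$.

The inverse translation starts from $V$ and has three steps.
\begin{enumerate}
\item Solve $v_i^Tm_\nu v_j=0$ for $i<j$. These are six real linear equations
for the $c_k$.
\item Compute $z_i=v_i^Tm_\nu v_i$ on the solutions. The vectors
$z\in\mathbb C^3$ fill a real linear space $\mathcal Z(V)$ of dimension
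$d\le6$.
\item Choose a real basis $z^{(1)},\dots,z^{(d)}$ of $\mathcal Z(V)$ and form
\begin{equation}\label{eq:Q}
(Q_i)_{kl}=\mathrm{Re}\big(z_i^{(k)*}z_i^{(l)}\big),\qquad
D_2=Q_2-Q_1,\qquad D_3=Q_3-Q_1 .
\end{equation}
\end{enumerate}
For $z=\sum_ky_kz^{(k)}$ with $y\in\mathbb R^d$, we then have
$\Delta m^2_{i1}=y^TD_iy$. It remains to find which values these two quadratic
forms can take together.

\section{Model setting}\label{sec:model}

We treat three classes of models, each contained in the one before.

\subsection*{General linear models}

Let $R=\Delta m^2_{31}/\Delta m^2_{21}$, which is positive for NO and negative
for IO. The notation $G\succeq0$ means that $G$ is positive semidefinite.

\begin{theorem}\label{th:cone}
At a given $V$, a linear model reproduces exactly those splittings with
$\Delta m^2_{21}>0$ whose ratio $R$ lies in an interval $I(V)$. This interval
is non-empty if and only if $D_2$ has a positive eigenvalue. Its ends are then
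\begin{equation}\label{eq:ends}
R_-=\sup\{R:\,D_3-RD_2\succeq0\},\qquad
R_+=\inf\{R:\,RD_2-D_3\succeq0\},
\end{equation}
where $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. At a finite end,
$D_3-R_\pm D_2$ is singular. That end belongs to $I(V)$ if and only if the
kernel contains a vector with $y^TD_2y>0$.
\end{theorem}

The mathematical ingredients are Dines' convexity theorem~\cite{Dines} and the
argument behind the S-lemma~\cite{Polik}. We include both in the proof.

\begin{proof}
Put $q(y)=(y^TD_2y,\,y^TD_3y)$ and $\mathcal K=q(\mathbb R^d)$. This set is
closed under multiplication by non-negative numbers. For any $y',y''$, the
curve
\[
q(y'\cos\vartheta+y''\sin\vartheta)=q_0+q_1\cos2\vartheta+q_2\sin2\vartheta,
\qquad q_0=\tfrac12\big[q(y')+q(y'')\big],
\]
lies in $\mathcal K$. It is an ellipse centred at $q_0$, possibly collapsed to
a segment or a point. If $q_0\ne0$, the ray from the origin through $q_0$
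meets the curve at $\kappa q_0$ for some $\kappa\ge1$. Hence
$q_0\in\mathcal K$, and $\mathcal K$ is a convex cone. Its slice
$I(V)=\{R:(1,R)\in\mathcal K\}$ is therefore an interval. It is non-empty
exactly when $y^TD_2y>0$ for some $y$.

Let $R^*=\sup I(V)$. If $RD_2-D_3\succeq0$, then clearly $R\ge R^*$. This
settles the case $R^*=+\infty$. For finite $R^*$ we must show that
$R^*D_2-D_3\succeq0$. If this fails, some $(p,p')\in\mathcal K$ has
$\epsilon=p'-R^*p>0$. Choose $\kappa>0$ with $1+\kappa p>0$, and $R\in I(V)$
with $R>R^*-\kappa\epsilon$. The point $(1+\kappa p,\,R+\kappa p')$ lies in
$\mathcal K$ and has a ratio above $R^*$, which is a contradiction. Thus
$R^*=R_+$. Replacing $D_3$ with $-D_3$ gives $R_-$.

If $R_+D_2-D_3$ were positive definite, $R_+$ could be lowered, so this matrix
is singular. Finally, a semidefinite form vanishes only on its kernel, which
gives the last statement.
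\end{proof}

A known mass sum rule serves as a check. If $\mathcal Z$ is the plane
$2z_2+z_3=z_1$, the form $D_3-2D_2$ equals $\frac12|z_1+z_3|^2$, and
$\Delta m^2_{21}$ vanishes on its kernel. Hence $R>2$, and we recover the
result that this rule allows only NO~\cite{Barry}.

\subsection*{Models with a fixed column}

Suppose that a unit vector $u$ satisfies $A_ku\propto u^*$ for all $k$. This
happens with a residual $Z_2$ symmetry, or when all $A_k$ share a null vector.
Then $u$ is a column $v_0$ of $V$ up to a phase, where $0$ stands for the mass
label assigned to it. Take an orthonormal basis $(f,g)$ of the orthogonal
plane with $g_e=0$. Up to phases, the lighter and the heavier of the other two
states are
\begin{equation}\label{eq:sphere}
v_L=f\cos\varphi-g\,e^{i\psi}\sin\varphi,\qquad
v_H=f\sin\varphi+g\,e^{i\psi}\cos\varphi ,
\end{equation}
with $t\equiv\tan\varphi=|U_{eH}/U_{eL}|$. Thus $V$ runs over a
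two-dimensional sphere, and step 1 reduces to the single complex equation
$v_L^Tm_\nu v_H=0$. If $u$ has no zero entry, the unphysical phases are also
known:
\begin{equation}\label{eq:P}
P=\mathrm{diag}\big(u_e/U_{e0},\;u_\mu/U_{\mu0},\;u_\tau/U_{\tau0}\big).
\end{equation}
Theorem~\ref{th:cone} then decides whether $\vec\theta_{OSC}$ is reproduced,
with no search at all.

\subsection*{Models with two alignments}

The littlest seesaw and its variants have the form
\begin{equation}\label{eq:two}
m_\nu=m_a\,aa^T+m_se^{i\eta}\,bb^T,\qquad r\equiv m_s/m_a ,
\end{equation}
with fixed vectors $a$ and $b$. Restoring the irrelevant overall phase makes
the model linear in two complex couplings. The vector
$u=a\times b/|a\times b|$ belongs to a massless state. We set
$(0,L,H)=(1,2,3)$ for NO and $(3,1,2)$ for IO. The splittings then fix $m_L$,
$m_H$ and $\rho\equiv m_L/m_H<1$.

\begin{theorem}\label{th:two}
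Let $a^\dagger b\neq0$, and let $a\times b$ have no zero entry. The model in
Eq.~(\ref{eq:two}) reproduces $\vec\theta_{OSC}$ if and only if
\begin{equation}\label{eq:rules}
|U_{\ell0}|=|u_\ell|\quad(\ell=e,\mu,\tau),\qquad
|a_Lb_L|=\rho\,|a_Hb_H| ,
\end{equation}
where $a_i=v_i^Ta$, $b_i=v_i^Tb$, and $V=PU$ is given by Eq.~(\ref{eq:P}).
The model parameters and the Majorana phase are then unique:
\begin{equation}\label{eq:inverse}
m_a=\frac{m_H\,|b_L|}{|a_H|\,|a\times b|},\qquad
re^{i\eta}=-\frac{a_La_H}{b_Lb_H},\qquad
\frac{z_L}{z_H}=-\frac{a_Lb_L}{a_Hb_H}.
\end{equation}
\end{theorem}

\begin{proof}
The massless column must be proportional to $u$. This is equivalent to the
first condition together with Eq.~(\ref{eq:P}), and it gives $a_0=b_0=0$. With
complex couplings $\mu_a,\mu_b$, the only remaining off-diagonal condition is
\[
\mu_a\,a_La_H+\mu_b\,b_Lb_H=0 .
\]
If both coefficients vanished, the independent vectors $(a_L,a_H)$ and
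$(b_L,b_H)$ would lie on different axes, so that $a^\dagger b=0$. The general
solution is therefore $(\mu_a,\mu_b)=\kappa\,(b_Lb_H,\,-a_La_H)$ with
$\kappa\in\mathbb C$. The diagonal entries become
\[
z_L=\kappa\Lambda\,a_Lb_L,\qquad z_H=-\kappa\Lambda\,a_Hb_H,\qquad
\Lambda=a_Lb_H-a_Hb_L ,
\]
where $|\Lambda|^2=|a|^2|b|^2-|a^\dagger b|^2=|a\times b|^2$. The second
condition is thus necessary.

Conversely, suppose that it holds. The products $a_Lb_L$ and $a_Hb_H$ cannot
both vanish, since that would again give $a^\dagger b=0$. So neither vanishes,
and $|\kappa|=m_H/|\Lambda a_Hb_H|$ reproduces both masses. It is the only
such value, and Eq.~(\ref{eq:inverse}) follows.
\end{proof}

The first condition in Eq.~(\ref{eq:rules}) is the known pair of mixing sum
rules. The necessity of the second can also be seen from the Casas--Ibarra
parametrisation~\cite{CI}. Eq.~(\ref{eq:P}) turns it into a relation among
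oscillation parameters alone, valid for any $\eta$. The theorem shows that
there is no further constraint.

\section{Prior setting and the $\chi^2$ function}\label{sec:chi}

Consider any $\chi^2$ that depends on the model only through
$\vec\theta_{OSC}$. An example is the Poisson $\chi^2$ of \textbf{FaSE-GLoBES},
with its nuisance parameters profiled and its priors given in oscillation
parameters. Theorem~\ref{th:cone} gives the identity
\begin{equation}\label{eq:profile}
\inf_{c_1,\dots,c_{N_{para}}}\chi^2
=\inf_V\;\inf_{\Delta m^2_{21}>0,\;R\in I(V)}\chi^2(\vec\theta_{OSC}).
\end{equation}
A choice of ordering intersects $I(V)$ with a half-line. The inner domain is a
convex wedge in the plane of the splittings. If $\chi^2$ is convex in them, as
it is for Gaussian priors, every local minimum of the inner problem is global.

The outer problem has two angles for a given fixed column and at most six in
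general, whatever the number of couplings. It is not convex. Note also that
$d$ can jump on special loci of $V$, where the equations of step 1 lose rank.
These loci must be included in Eq.~(\ref{eq:profile}).

Priors on absolute masses can be handled in the same way. With an orthonormal
basis of $\mathcal Z(V)$ we have $Q_1+Q_2+Q_3=1$, and the normalised spectrum
$p_i=|z_i|^2/\sum_j|z_j|^2$ equals $y^TQ_iy$ with $|y|=1$. Brickman's
theorem~\cite{Brickman} states that two real quadratic forms map the unit
sphere of $\mathbb R^d$ onto a convex set when $d\ge3$. For $d\geq3$, a
spectrum is therefore allowed if and only if $\sum_iw_ip_i$ is at least the
lowest eigenvalue of $\sum_iw_iQ_i$ for every $w\in\mathbb R^3$. For $d=2$ the
allowed spectra form a possibly degenerate ellipse, and for $d=1$ a point.
This also covers seesaw models in which $m_\nu^{-1}$ is linear, on writing
$m_\nu^{-1}=V\mathrm{diag}(z)V^T$ and $m_i=1/|z_i|$.

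\subsection*{Applications}

An inequality obeyed by a model gives an exclusion directly. Let $X$ be a
Gaussian estimate of some oscillation parameters $\theta$, with known
covariance $C$, and let $\chi^2(\theta)=(X-\theta)^TC^{-1}(X-\theta)$. Suppose
that each prediction of the model lies in at least one of the fixed
half-spaces $h_j^T\theta\ge k_j$. Define
\begin{equation}\label{eq:Z}
Z_j=\frac{k_j-h_j^TX}{\sigma_j},\qquad \sigma_j^2=h_j^TCh_j,\qquad
Z=\min_jZ_j .
\end{equation}
If $\theta$ lies in the $j$th half-space, then
$Z\le Z_j\le h_j^T(\theta-X)/\sigma_j$. The last quantity is at most
$\sqrt{\chi^2(\theta)}$ by the Cauchy--Schwarz inequality. It is also a
standard normal variable when $\theta$ is the true value. For $Z>0$ we obtain
\begin{equation}\label{eq:pvalue}
\chi^2_{min}\ge Z^2,\qquad p\text{-value}\le\Phi(-Z),
\end{equation}
where $\Phi$ is the normal distribution function. This is an
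intersection--union test~\cite{Berger}. It holds for any shape of the model
and requires no counting of degrees of freedom.

\section{Constraint of model parameters}\label{sec:constraint}

Theorem~\ref{th:two} lets us list all degenerate solutions. Reactor data fix
$\rho$ and the angle $\varphi\in(0,\pi/2)$, the latter through $\theta_{13}$
for NO and $\theta_{12}$ for IO. The only unknown in
\begin{equation}\label{eq:quartic}
|a_Lb_L|^2-\rho^2|a_Hb_H|^2=0
\end{equation}
is then $\psi$. By Eq.~(\ref{eq:sphere}), the $\psi$-dependent parts of
$|a_H|^2$ and $|a_L|^2$ are $\pm2\,\mathrm{Re}(k_ae^{i\psi})$, with
$k_a=\sin\varphi\cos\varphi\,(f^Ta)^*(g^Ta)$, and likewise for $b$.

Eq.~(\ref{eq:quartic}) is thus an equation of degree at most four in
$e^{i\psi}$, and it is never trivial. The coefficient of $e^{2i\psi}$ is
$(1-\rho^2)k_ak_b$. If only $k_a$ vanishes, the coefficient of $e^{i\psi}$ is
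$-k_b(|a_L|^2+\rho^2|a_H|^2)\ne0$, and similarly if only $k_b$ vanishes. Both
cannot vanish, because $a^\dagger b\ne0$. Hence \emph{at most four points
$(m_a,r,\eta)$ share given values of the two splittings and $\varphi$}. Each
of them predicts $\theta_{23}$, $\delta$ and the Majorana phase.

Our first example is \textit{the littlest seesaw}~\cite{King}, with NO,
$a=(0,1,1)^T$, $b=(1,n,n-2)^T$ and real $n\ne1$. Here $f=(1,1,-1)^T/\sqrt3$,
$g=(0,1,1)^T/\sqrt2$ and $t^2=3s_{13}^2/(1-3s_{13}^2)$. With
$\beta=\sqrt{2/3}\,(n-1)$, Eq.~(\ref{eq:quartic}) reads
\[
\rho^2(t^2+\beta^2+2t\beta\cos\psi)=t^2(1+t^2\beta^2-2t\beta\cos\psi).
\]
The entries of $v_H$ give
$c_{13}^2\cos2\theta_{23}=-(4/\sqrt6)\sin\varphi\cos\varphi\cos\psi$.
Eliminating $\psi$, we find
\begin{equation}\label{eq:LS}
\cos2\theta_{23}=\frac{2(n-1)^2(\rho^2-t^4)-3t^2(1-\rho^2)}
{(n-1)(3+2t^2)(t^2+\rho^2)},\qquad
\rho^2=\frac{\Delta m^2_{21}}{\Delta m^2_{31}} .
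\end{equation}
The atmospheric angle, including its octant, is an explicit function of
reactor observables for any $\eta$. The $n=3$ benchmark of Ref.~\cite{DKL} has
$s_{13}^2=0.0223$ and $\rho=8.565/49.991$. Eq.~(\ref{eq:LS}) returns
$s_{23}^2=0.512$, the value quoted there.

Our second example is \textit{the tri-direct littlest seesaw}
(TDLS)~\cite{DKL}, the first model studied in Ref.~\cite{FaSE}. As there, we
take NO. The alignments are $a=(1,\omega,\omega^2)^T$ and $b=(1,x,x)^T$, with
$\omega=e^{2\pi i/3}$ and $x$ real. Put $N^2=5x^2+2x+2$ and
$E^2=2(x^2+x+1)$. The basis of Ref.~\cite{DKL} is
\[
u=\frac1N\begin{pmatrix}i\sqrt3x\\ \omega^2-x\\ x-\omega\end{pmatrix},\quad
f=\frac1{EN}\begin{pmatrix}E^2\\-i\sqrt3x(x-\omega^2)\\
i\sqrt3x(x-\omega)\end{pmatrix},\quad
g=\frac1E\begin{pmatrix}0\\x-\omega^2\\x-\omega\end{pmatrix}.
\]
In this basis $f^Ta=f^Tb=N/E$, and
\begin{equation}\label{eq:slopes}
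\alpha\equiv\frac{g^Ta}{f^Ta}=-\frac{x+2}{N},\qquad
\beta\equiv\frac{g^Tb}{f^Tb}=\frac{x(2x+1)}{N}.
\end{equation}
The Jarlskog invariant is
\[
\mathrm{Im}(V_{e1}V_{\tau3}V_{e3}^*V_{\tau1}^*)
=\tfrac12\,\mathrm{sgn}(x)\,|U_{e1}U_{e2}U_{e3}|\cos\psi ,
\]
so that $\cos\psi=\mathrm{sgn}(x)\sin2\theta_{23}\sin\delta$. For $x\ne0,1$,
the complete set of sum rules is therefore
\begin{gather}
c_{12}^2c_{13}^2=\frac{3x^2}{N^2},\qquad |U_{\mu1}|=|U_{\tau1}|,
\label{eq:tdls1}\\
\frac{\Delta m^2_{21}}{\Delta m^2_{31}}=\prod_{\gamma=\alpha,\beta}
\frac{1+t^2\gamma^2-2t\gamma\cos\psi}{t^2+\gamma^2+2t\gamma\cos\psi},
\qquad t=\frac{\tan\theta_{13}}{\sin\theta_{12}} .\label{eq:tdls2}
\end{gather}
Eq.~(\ref{eq:tdls1}) is known~\cite{DKL}, and it determines $x$ up to a
twofold choice. Eq.~(\ref{eq:tdls2}) is the remaining constraint, and
Eq.~(\ref{eq:inverse}) gives $m_a$, $r$ and $\eta$.

\section{Model testing}\label{sec:testing}

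We begin with \textit{the $S_4$ modular model}~\cite{dMVKZ} tested in
Ref.~\cite{FaSE}. Its mass matrix can be written as $BWB^T$, where the columns
of $B$ are $(1,-2\omega^2,-2\omega)^T$ and $(0,1,-1)^T$, and
\[
W=\Omega\,\mathrm{diag}(\mu_1,\mu_2)\,\Omega^T,\qquad
\Omega=\begin{pmatrix}\hat c_R&\hat s_R^*\\-\hat s_R&\hat c_R^*\end{pmatrix}
\]
with $\Omega$ a general $SU(2)$ matrix. By Takagi's factorisation, $W$ is an
arbitrary complex symmetric matrix up to an overall phase. The model thus
consists of all symmetric matrices that annihilate $(-2,1,1)^T$.

With this vector as the first column, $\mathcal Z(V)=\{z_1=0\}$ at every point
of the sphere, so $I(V)=[0,\infty)$. The known trimaximal (TM1)
relations~\cite{dMVKZ} and NO are the \emph{only} oscillation predictions. For
NO, the two tests in Fig.~3 of Ref.~\cite{FaSE} therefore concern the same
hypothesis. It imposes two constraints on $\vec\theta_{OSC}$, although
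counting its five parameters would suggest one.

For TDLS, the mixing sum rules alone give only $c_{12}^2c_{13}^2\le2/3$. This
allows $s_{12}^2\simeq0.318$, which is $2.3\sigma$ from Eq.~(\ref{eq:data}).
The mass sum rule gives a much stronger bound.

\begin{theorem}\label{th:tdls}
Consider TDLS with NO and any values of $x$, $\eta$, $r$ and $m_a$. If
$s_{13}^2\le0.025$ and $\Delta m^2_{21}/\Delta m^2_{31}\le0.0324$, then
\begin{equation}\label{eq:bound}
\sin^2\theta_{12}+\tfrac43\sin^2\theta_{13}>0.36 .
\end{equation}
\end{theorem}

\begin{proof}
We have $\rho\le0.18$. Assume that Eq.~(\ref{eq:bound}) fails.

\emph{1. Ranges.} The fixed column gives
\[
w\equiv s_{12}^2c_{13}^2+s_{13}^2=1-\frac{3x^2}{N^2}=\frac{1+\alpha^2}{3}.
\]
Our assumption implies $w\le0.36$, so $|\alpha|<0.283$. Also $x<-1$, because
$x\ge-1$ gives $w\ge2/5$. In particular, Eq.~(\ref{eq:tdls2}) applies and
$\beta>0$. From $w\ge1/3$ and $s_{13}^2\le1/40$ we get
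\begin{equation}\label{eq:ranges}
|U_{e2}|^2\ge\frac{37}{120},\qquad s_{12}^2\ge\frac{37}{117},\qquad
t\le\sqrt{3/37}<0.285 .
\end{equation}

\emph{2. A bound on $\beta$.} Let $\zeta=\sqrt{2-\alpha^2}=-3x/N$. From
Eq.~(\ref{eq:slopes}),
\[
\lambda\equiv\frac1\beta=\frac4{\zeta+\alpha}-\frac3\zeta,\qquad
\frac{d^2\lambda}{d\alpha^2}=\frac{8(1-\alpha/\zeta)^2}{(\zeta+\alpha)^3}
+\frac8{\zeta^3(\zeta+\alpha)^2}-\frac{6(1+\alpha^2)}{\zeta^5}.
\]
For $|\alpha|\le0.3$ we have $1.38<\zeta<1.42$, $0<\zeta+\alpha<1.72$ and
$1-\alpha/\zeta>0.78$. The second derivative then exceeds
$0.95+0.94-1.31>0$. So $\lambda$ lies above its tangent at $\alpha=1/5$:
\begin{equation}\label{eq:tangent}
\lambda\ge\frac{1835-4275\,\alpha}{2744}.
\end{equation}

\emph{3. The mass sum rule.} Using $|\cos\psi|\le1$ in Eq.~(\ref{eq:tdls2}),
\[
\rho\ge F(t,|\alpha|,\lambda)\equiv
\frac{1-t|\alpha|}{t+|\alpha|}\cdot\frac{\lambda-t}{1+t\lambda}.
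\]
While both factors are positive, $F$ decreases with $t$ and $|\alpha|$ and
increases with $\lambda$. By Eqs.~(\ref{eq:ranges}) and (\ref{eq:tangent}),
\begin{align*}
\rho&\ge F(0.285,\,0.283,\,0.668)>0.5&&\text{if }\alpha<0,\\
\rho&\ge F(0.285,\,0.18,\,0.388)>0.189&&\text{if }0\le\alpha\le0.18 .
\end{align*}
Both contradict $\rho\le0.18$. Hence $0.18<\alpha<0.283$.

On this interval put $t_0=0.54-1.4\,\alpha$ and
$\lambda_0=0.6687-1.558\,\alpha$. Then $0<t_0<\lambda_0\le\lambda$, and
$1-t_0\alpha\ge1-0.54^2/5.6>0.9479$. Moreover,
\begin{equation}\label{eq:convex}
\lambda_0-t_0>0.19\,(t_0+\alpha)(1+t_0\lambda_0).
\end{equation}
To see this, note that the left side is linear in $\alpha$. The right side is
a product of positive, decreasing, convex functions, and so is convex. It is
enough to check the two ends, where Eq.~(\ref{eq:convex}) reads
$0.10026>0.09886$ and $0.08399>0.08375$.

If $t\le t_0$, we would get
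$\rho\ge F(t_0,\alpha,\lambda_0)>0.19\times0.9479>0.18$. Therefore
\begin{equation}\label{eq:talpha}
t+1.4\,\alpha>0.54 .
\end{equation}

\emph{4. Conclusion.} Since $s_{13}^2=|U_{e2}|^2t^2$, Eq.~(\ref{eq:ranges})
gives
\[
s_{12}^2+\tfrac43s_{13}^2=w+\big(\tfrac13+s_{12}^2\big)|U_{e2}|^2t^2
\ge\frac13+\frac{\alpha^2}3+\frac{t^2}5 ,
\]
where we used $\frac{76}{117}\cdot\frac{37}{120}>\frac15$. The
Cauchy--Schwarz inequality and Eq.~(\ref{eq:talpha}) show that the right side
is at least
\[
\frac13+\frac{0.54^2}{5+3\times1.4^2}>0.3601 .
\]
This contradicts our assumption.
\end{proof}

The constant is close to optimal. The benchmark $x=-7/2$, $\eta=\pi$ has
$s_{12}^2=0.331$ and $s_{13}^2=0.0227$~\cite{DLTW}, for which the left side of
Eq.~(\ref{eq:bound}) is $0.361$. An earlier scan found $s_{12}^2\ge0.329$
within the $3\sigma$ ranges of that time~\cite{DKL,DLTW}, which already
suggests a tension with JUNO. Theorem~\ref{th:tdls} shows that no branch of
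the unbounded parameter space escapes it.

By Theorem~\ref{th:tdls}, every prediction of TDLS lies in one of the three
half-spaces of Table~\ref{tab:Z}. We treat the errors in Eq.~(\ref{eq:data})
as Gaussian, with $s_{13}^2=0.02175\pm0.00063$ and the larger error for
$\Delta m^2_{31}$. The last column adds the errors linearly, which is valid
for any correlation.

\begin{table}[h!]
\caption{\label{tab:Z}Distances $Z_j$ from the data to the half-spaces that
cover TDLS, rounded down.}
\centering\small
\begin{tabular}{l|c|c|c}
half-space & measured left side & uncorrelated & any correlation\\\hline\hline
$s_{12}^2+\frac43s_{13}^2\ge0.36$ & $0.3326$ & $4.24$ & $3.7$\\
$s_{13}^2\ge0.025$ & $0.02175$ & $5.1$ & $5.1$\\
$\Delta m^2_{21}-0.0324\,\Delta m^2_{31}\ge0$ &
$-7.4\times10^{-6}~\text{eV}^2$ & $6.3$ & $4.4$
\end{tabular}
\end{table}

For uncorrelated errors, Eq.~(\ref{eq:pvalue}) gives
\begin{equation}\label{eq:result}
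\chi^2_{min}\ge18,\qquad p\text{-value}<1.2\times10^{-5},
\end{equation}
a one-sided significance of $4.2\sigma$. It stays above $3.7\sigma$ for any
correlation, and no information on $\theta_{23}$ or $\delta$ is used.

The $p$-value treats the half-spaces as fixed. Their constants were chosen for
the long-known sizes of $\theta_{13}$ and $\rho$, and do not depend on the
measured $\theta_{12}$. The bound on $\chi^2_{min}$ holds however they are
chosen. Both statements refer to Eq.~(\ref{eq:two}) at low energy, without
running or higher-order corrections.

\section{Summary and conclusions}

We have inverted the parameter translation on which \textbf{FaSE-GLoBES} is
built. For any linear mass matrix, the splittings allowed at a given mixing
matrix follow from a small eigenvalue problem, and the couplings can be
removed from the $\chi^2$ exactly. For models with two alignments, three sum
rules characterise the predictions, the model parameters are explicit
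functions of the observables, and the reactor parameters leave at most four
solutions. These relations can prove a lower bound on the global $\chi^2$
minimum. In this way we find that the tri-direct littlest seesaw with normal
ordering is excluded by reactor data at $4.2\sigma$. Parameters that enter
non-linearly, such as a free modulus, still have to be treated model by model,
as we did for $x$. The modular littlest seesaw models of
Refs.~\cite{Shang,Hao} have no such parameter, and are natural next targets
for Theorem~\ref{th:two}.

\begin{thebibliography}{99}\small
\bibitem{JUNO} T.~Adam et al. (JUNO), arXiv:2609.37895.
\bibitem{DayaBay} F.~P.~An et al. (Daya Bay), Phys. Rev. Lett. 130 (2023) 161802.
\bibitem{King} S.~F.~King, arXiv:1512.07531.
\bibitem{DKL} G.-J.~Ding, S.~F.~King, C.-C.~Li, arXiv:1807.07538.
\bibitem{DKL2} G.-J.~Ding, S.~F.~King, C.-C.~Li, arXiv:1811.12340.
\bibitem{NewLS} P.-T.~Chen, G.-J.~Ding, S.~F.~King, C.-C.~Li, arXiv:1906.11414.
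\bibitem{Shang} E.-H.~Shang, J.-N.~Lu, G.-J.~Ding, S.~F.~King, arXiv:2601.09598.
\bibitem{Hao} H.-Z.~Hao, L.-N.~Yan, X.-G.~Liu, C.-C.~Li, arXiv:2607.07865.
\bibitem{FaSE} J.~Tang, T.-C.~Wang, arXiv:2006.14886.
\bibitem{GLoBES} P.~Huber, M.~Lindner, W.~Winter, Comput. Phys. Commun. 167 (2005) 195.
\bibitem{Belfkir} M.~Belfkir, arXiv:2610.15096.
\bibitem{DLTW} G.-J.~Ding, Y.-F.~Li, J.~Tang, T.-C.~Wang, arXiv:1905.12939.
\bibitem{Hardin} J.~M.~Hardin, arXiv:2211.06347.
\bibitem{Dutta} D.~Dutta, S.~Goswami, M.~Kashav, K.~M.~Patel, arXiv:2601.18397.
\bibitem{Xing} Z.-z.~Xing, arXiv:hep-ph/0201151.
\bibitem{Barry} J.~Barry, W.~Rodejohann, arXiv:1007.5217.
\bibitem{Gehrlein} J.~Gehrlein, M.~Spinrath, arXiv:2012.04131.
\bibitem{Ballett} P.~Ballett, S.~F.~King, S.~Pascoli, N.~W.~Prouse, T.~Wang, arXiv:1612.01999.
\bibitem{Costa} F.~Costa, S.~F.~King, arXiv:2307.13895.
\bibitem{Dines} L.~L.~Dines, Bull. Amer. Math. Soc. 47 (1941) 494.
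\bibitem{Polik} I.~P\'olik, T.~Terlaky, SIAM Rev. 49 (2007) 371.
\bibitem{CI} J.~A.~Casas, A.~Ibarra, arXiv:hep-ph/0103065;
A.~Ibarra, G.~G.~Ross, arXiv:hep-ph/0312138.
\bibitem{Brickman} L.~Brickman, Proc. Amer. Math. Soc. 12 (1961) 61.
\bibitem{Berger} R.~L.~Berger, Technometrics 24 (1982) 295.
\bibitem{dMVKZ} I.~de Medeiros Varzielas, S.~F.~King, Y.-L.~Zhou, arXiv:1906.02208.
\end{thebibliography}

\end{document}
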